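\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\la}{\lambda}
\newcommand{\wt}{{\rm wt}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\cl}{{\rm cl}}

\begin{document}
\title[]{Keys and non-symmetric Cauchy identities for Kac-Moody algebras and matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
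We give a bijective non-symmetric Cauchy identity for every Kac-Moody algebra of finite or affine type, level zero included, using the crystal of the modified quantum group. For dominant weights in any symmetrizable type, we show that the end directions of a pair of Lakshmibai-Seshadri paths determine the Demazure crystals containing its triangular factors. In type $A$, we compute the longest chain in every corner of a matrix from the keys of its RSK tableaux. This extends the known bijections for staircase, Ferrers and skew shapes to all matrix Schubert varieties. We also disprove a conjecture of Khoroshkin and Makedonskyi on the coefficients of the Cauchy kernel.
\end{abstract}

\maketitle

\section{Introduction}
Let $\M$ be the set of $n\times n$ matrices with non-negative integer entries. The RSK correspondence matches $\M$ with the pairs of semistandard tableaux of a common shape, and thereby proves the Cauchy identity. Lascoux \cite{La} (see also \cite{FL}) found the following counterpart for a triangle:
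\begin{equation}\label{eq:Lascoux}
\frac{1}{\prod_{1\leq j\leq i\leq n}(1-x_iy_j)}=\sum_{\mu\in\Z_+^n}K^{\mu}(x)\widehat{K}_{\mu}(y),
\end{equation}
where $K^\mu$ is an opposite Demazure character and $\widehat K_\mu$ is a Demazure atom. Choi and Kwon \cite[Theorem 3.3]{CK} explained \eqref{eq:Lascoux} by regarding the tableaux of $M\in\M$ as Lakshmibai-Seshadri (LS) paths $\pi,\pi'$. They proved that
\begin{equation}\label{eq:CK}
\text{$M$ is lower triangular}\quad\Longleftrightarrow\quad \iota(\pi')\leq\tau(\pi),
\end{equation}
where $\iota$ and $\tau$ are the initial and final directions, that is, the right and left keys.

Other shapes have been studied by several authors. Truncated staircases are treated in \cite{AE,AGL}. The identity for any Ferrers shape is due to Feigin, Khoroshkin and Makedonskyi \cite{FKM}, with a second proof in \cite{KM}. The most general bijective result known to us is that of Pena \cite{Pe}, who builds on \cite{LP} to describe by keys the RSK image of the matrices supported on a skew Ferrers shape. All of these concern type $A$, and conditions which force entries to vanish.

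In this paper, we remove both restrictions.

First, we replace $\M$ by the crystal $\tB=\bigsqcup_\nu B(\infty)\otimes T_\nu\otimes B(-\infty)$ of the modified quantum group of a symmetrizable Kac-Moody algebra $\g$, and RSK by the Peter-Weyl decomposition of $\tB$ \cite{BN,Kas94}. If $b_1\otimes t_\nu\otimes b_2$ corresponds to a pair $(\pi,\pi')$ of LS paths of dominant shape, then we prove that
\begin{equation*}
\begin{split}
b_1\in B_w(\infty)\ &\Longleftrightarrow\ \iota(\pi)\leq w\star\tau(\pi'),\\
b_2\in B_w(-\infty)\ &\Longleftrightarrow\ \iota(\pi')\leq w^{-1}\star\tau(\pi)
\end{split}
\end{equation*}
for every Weyl group element $w$, where $\star$ is the Demazure product (Theorem \ref{thm:dominant}). For $w=e$ the second line is \eqref{eq:CK} in arbitrary type. When $\g$ is of finite or affine type, twisted or not, we go on to treat all weights (Theorem \ref{thm:main}). This gives a bijective proof of
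\begin{equation}\label{eq:general}
\frac{\sum_{\nu\in P}x^\nu y^\nu}{\prod_{\alpha>0}(1-x^{-\alpha})^{{\rm mult}\,\alpha}}=\sum_{\mu\in P}K^{\mu}(x)\widehat{K}_{\mu}(y),
\end{equation}
where $P$ is the whole weight lattice. The semisimple version in \cite[Remark 3.9]{CK} has no product side. At the level of characters, the finite case of \eqref{eq:general} comes from van der Kallen's filtration of the coordinate ring of a Borel subgroup \cite{vdK}, and the level-zero part is related to the $q$-Cauchy identities of \cite{FKMO,FMO}, where the terms are grouped differently.

Second, we return to $\M$ and prove an exact formula, in terms of $\tau(\pi)$ and $\iota(\pi')$, for the length of the longest chain in each north-east corner of $M$ (Theorem \ref{thm:chain}). Asking when this length is zero, for $M$ and its transpose, gives key criteria for staircase, Ferrers and skew shapes. The other values give a Cauchy decomposition for every matrix Schubert variety (Corollary \ref{cor:Schubert}). Finally, we show that the coefficients of a Ferrers kernel in the basis of products of two Demazure characters are unbounded (Proposition \ref{prop:Mobius}). They were conjectured in \cite{KM} to be $0$ or $\pm1$.

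The main idea is that a triangular factor, a corner chain and a key all change in the same way along an $i$-string: they are constant until the last step, where a Demazure operator acts. For Demazure crystals this is Kashiwara's string property \cite{Kas93}. We remark that a relative position of two LS paths, of a different kind, is used in \cite{KRV} for Kostant-Kumar modules, and that RSK is applied to determinantal and matrix Schubert varieties, without keys, in \cite{PSY,St}.

Two cases are not covered. In indefinite type we treat only the Tits cone, since we know of no Peter-Weyl decomposition of the whole of $\tB$. Also, the kernels of types $B$, $C$, $D$ in \cite{FL} differ from \eqref{eq:general}, and we give no bijection for them.

\section{Demazure crystals and path model}
\subsection{Crystals}
Let $\g$ be a symmetrizable Kac-Moody algebra (or $\gl_n$), with simple roots $\alpha_i$ and coroots $h_i$ for $i\in I$, weight lattice $P$, dominant weights $P_+$ and Weyl group $W$. We write $\Z_+$ for the non-negative integers and $[n]=\{1,\ldots,n\}$. We use Kashiwara's tensor product rule, so that
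\begin{equation}\label{eq:tensor}
\varphi_i(b\otimes b')=\max\{\varphi_i(b)+\langle\wt(b'),h_i\rangle,\ \varphi_i(b')\},
\end{equation}
and $\tf_i$ acts on $b'$ exactly when $\varphi_i(b\otimes b')=\varphi_i(b')$. We put $\te_i^{\max}b=\te_i^{\varepsilon_i(b)}b$ and $\tf_i^{\max}b=\tf_i^{\varphi_i(b)}b$.

The Demazure product $\star$ is the associative product on $W$ for which $s_i\star w$ is the longer of $w$ and $s_iw$. It satisfies $(u\star v)^{-1}=v^{-1}\star u^{-1}$. For $\la\in P_+$ it acts on $W\la$ by $u\star(w\la)=(u\star w)\la$. Thus $s_i\star\mu$ is $s_i\mu$ if $\langle\mu,h_i\rangle>0$, and $\mu$ otherwise.

Let $B(\infty)$ be the crystal of $U_q^-(\g)$, with highest element $u_\infty$ and Kashiwara involution $*$. By \cite[Section 3]{Kas93}, there are subsets $B_w(\infty)$ for $w\in W$ such that
\begin{itemize}
\item[(D1)] $B_e(\infty)=\{u_\infty\}$ and $B_{s_i\star w}(\infty)=\bigcup_{m\geq0}\tf_i^mB_w(\infty)$,
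\item[(D2)] $\te_iB_w(\infty)\subset B_w(\infty)\cup\{{\bf 0}\}$,
\item[(D3)] if $\tf_ib\in B_w(\infty)$, then $\tf_i^mb\in B_w(\infty)$ for all $m\geq 0$,
\item[(D4)] $B_w(\infty)^*=B_{w^{-1}}(\infty)$.
\end{itemize}
For $\la\in P_+$, the Demazure crystal $B_w(\la)$ is the inverse image of $B_w(\infty)$ under the standard embedding $b\mapsto\overline b$ of $B(\la)$ in $B(\infty)$. Reversing all arrows gives a bijection $\vee$ between $B(\infty)$ and $B(-\infty)$. We put $u_{-\infty}=u_\infty^\vee$ and $B_w(-\infty)=B_w(\infty)^\vee$. These sets satisfy (D1)--(D4) with $\te_i$ and $\tf_i$ exchanged.

\subsection{Path model}
For $\la\in P_+$, we identify $B(\la)$ with the crystal of LS paths of shape $\la$ \cite{J,Kas96,Li95}. Each such path $\pi$ is piecewise linear with directions in $W\la$, the first being $\iota(\pi)$ and the last $\tau(\pi)$. We give $W\la$ the Bruhat order, in which $\la$ is the minimum. Then $B_w(\la)=\{\,\pi\,|\,\iota(\pi)\leq w\la\,\}$ \cite{Kas96,Li94}. For $\mu\in W\la$, put
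\begin{equation*}
\begin{split}
\B_\mu&=\{\,\pi\,|\,\iota(\pi)\leq\mu\,\},\qquad \widehat\B_\mu=\{\,\pi\,|\,\iota(\pi)=\mu\,\},\\
\B^\mu&=\{\,\pi\,|\,\tau(\pi)\geq\mu\,\},\qquad \widehat\B^\mu=\{\,\pi\,|\,\tau(\pi)=\mu\,\},
\end{split}
\end{equation*}
and let $K_\mu$, $\widehat K_\mu$, $K^\mu$, $\widehat K^\mu$ be the characters of these sets. The next lemma is standard, but we include its proof.

\begin{lem}\label{lem:path}
Let $\pi\in B(\la)$ and $i\in I$.
\begin{itemize}
\item[(1)] $\tau(\tf_i\pi)=\tau(\pi)$ if $\varphi_i(\pi)>1$, and $\tau(\tf_i\pi)=s_i\star\tau(\pi)$ if $\varphi_i(\pi)=1$.
\item[(2)] $\iota(\te_i\pi)=\iota(\pi)$ if $\varepsilon_i(\pi)>1$, and $\iota(\te_i\pi)$ is the smaller of $\iota(\pi)$ and $s_i\iota(\pi)$ if $\varepsilon_i(\pi)=1$.
\end{itemize}
\end{lem}
\pf Let $m$ be the minimum of $h(t)=\langle\pi(t),h_i\rangle$ on $[0,1]$. All local minima of $h$ are integers \cite[Section 4]{Li95}, and $\varphi_i(\pi)=h(1)-m$. Let $t_0$ be the last time at which $h=m$, and $t_1$ the first later time at which $h=m+1$. Then $\tf_i$ applies $s_i$ to the directions on $[t_0,t_1]$.

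If $\varphi_i(\pi)>1$, or if $\varphi_i(\pi)=1$ and $\langle\tau(\pi),h_i\rangle\leq0$, then $h\geq m+1$ just before $t=1$. So $t_1<1$ and $\tau$ is unchanged. If $\varphi_i(\pi)=1$ and $\langle\tau(\pi),h_i\rangle>0$, then $t_1=1$, since otherwise $h$ would have a local minimum in $(t_1,1)$ with value strictly between $m$ and $m+1$. This proves (1), and (2) is the same argument with time reversed.
\qed

\section{Non-symmetric Cauchy identity for Kac-Moody algebras}
\subsection{Bicrystals and triangular factors}
The facts recalled here are from \cite{Kas94}. The crystal of the modified quantum group is
\begin{equation*}
\tB=\bigsqcup_{\nu\in P}B(\infty)\otimes T_\nu\otimes B(-\infty),\qquad T_\nu=\{t_\nu\}.
\end{equation*}
It is normal, and hence carries a Weyl group action $S_w$. Put $u_\nu=u_\infty\otimes t_\nu\otimes u_{-\infty}$. For $b=b_1\otimes t_\nu\otimes b_2$, the formulas
\begin{equation*}
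b^*=b_1^*\otimes t_{-\wt(b)}\otimes b_2^*,\qquad b^\vee=b_2^\vee\otimes t_{-\nu}\otimes b_1^\vee
\end{equation*}
define commuting involutions, and $\vee$ exchanges $\te_i$ with $\tf_i$. We call $b^t=b^{*\vee}$ the transpose of $b$. Following the notation of \cite{CK} for matrices, we put $X^\sharp b=(Xb^t)^t$ for any monomial $X$ in the $\te_i,\tf_i$, and define $\varepsilon_i^\sharp$, $\varphi_i^\sharp$, $\wt^\sharp$, $S_w^\sharp$ likewise. Thus $\wt^\sharp(b)=\nu$ and $\te_i^\sharp b=(\tf_ib^*)^*$. The two crystal structures commute with each other.

An element $b$ is extremal if $\varepsilon_i(S_wb)\varphi_i(S_wb)=0$ for all $w$ and $i$. For $\mu\in P$, the crystal of the extremal weight module of weight $\mu$ is
\begin{equation*}
B(\mu)=\{\,b\in\tB\,|\,\wt^\sharp(b)=\mu,\ \text{$b^t$ is extremal}\,\}.
\end{equation*}
Let $B_0(\mu)$ be the connected component of $u_\mu$, and write $Wu_\mu=\{S_wu_\mu\,|\,w\in W\}$. The map $S_w^\sharp:B(\mu)\to B(w\mu)$ is an isomorphism sending $S_wu_\mu$ to $u_{w\mu}$. For $\la\in P_+$, $B(\la)=B_0(\la)$ is the highest weight crystal, embedded by $b\mapsto\overline b\otimes t_\la\otimes u_{-\infty}$, and $B(-\la)=B(\la)^\vee$.

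Since the two structures commute and $u_\mu^t=u_\mu$, the formula
\begin{equation}\label{eq:Theta}
\Theta_\mu(b,Xu_\mu)=X^\sharp b
\end{equation}
defines a map $\Theta_\mu:B_0(\mu)\times B_0(\mu)\to\tB$. It carries the crystal structure of the first factor to the ordinary one, and that of the second factor to the $\sharp$-structure. Moreover,
\begin{equation}\label{eq:Theta-2}
\Theta_\mu(b,b')^t=\Theta_\mu(b',b),\qquad \Theta_\mu(b,S_wu_\mu)=S_w^\sharp b.
\end{equation}
This map plays the role of the inverse of RSK. For $b=b_1\otimes t_\nu\otimes b_2$, put
\begin{equation*}
\Sigma(b)=\{\,w\in W\,|\,b_2\in B_w(-\infty)\,\},
\end{equation*}
and let
\begin{equation*}
\tB^{low}=\{\,b\,|\,e\in\Sigma(b)\,\}=\bigsqcup_{\nu\in P}B(\infty)\otimes t_\nu\otimes u_{-\infty},\qquad \tB^{up}=(\tB^{low})^t.
\end{equation*}

\begin{lem}\label{lem:local}
Let $b\in\tB$ and $i\in I$.
\begin{itemize}
\item[(1)] If $\varphi_i(b)>1$, then $\Sigma(\tf_ib)=\Sigma(b)$. For every $b$, we have
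$$\Sigma(\tf_i^{\max}b)=\{\,w\,|\,s_i\star w\in\Sigma(b)\,\}.$$
\item[(2)] If $\varepsilon^\sharp_i(b)>1$, then $\Sigma(\te^\sharp_ib)=\Sigma(b)$. For every $b$, we have
$$\Sigma((\te_i^\sharp)^{\max}b)=\{\,w\,|\,w\star s_i\in\Sigma(b)\,\}.$$
\end{itemize}
\end{lem}
\pf (1) Suppose that $\varphi_i(b)>1$. By \eqref{eq:tensor}, either $\tf_i$ does not change $b_2$, or it acts on $b_2$ and $\varphi_i(b_2)=\varphi_i(b)>1$. In the latter case $\tf_ib_2=\te_i(\tf_i^2b_2)$, so by (D2) and (D3) the elements $b_2$ and $\tf_ib_2$ lie in the same sets $B_w(-\infty)$.

By \eqref{eq:tensor} again, the last factor of $\tf_i^{\max}b$ has $\varphi_i=0$, so it is $\tf_i^{\max}b_2$. By (D1) and (D2), it lies in $B_w(-\infty)$ if and only if $b_2\in B_{s_i\star w}(-\infty)$.

(2) We have $\Sigma(b^*)=\Sigma(b)^{-1}$ by (D4). Now apply (1) to $b^*$.
\qed

\subsection{Dominant weights}
\begin{thm}\label{thm:dominant}
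Let $\g$ be symmetrizable, $\la\in P_+$, and $\pi,\pi'\in B(\la)$. Write $\Theta_\la(\pi,\pi')=b_1\otimes t_\nu\otimes b_2$. Then for all $w\in W$,
\begin{align}
b_1\in B_w(\infty)\ &\Longleftrightarrow\ \iota(\pi)\leq w\star\tau(\pi'),\label{eq:b1}\\
b_2\in B_w(-\infty)\ &\Longleftrightarrow\ \iota(\pi')\leq w^{-1}\star\tau(\pi).\label{eq:b2}
\end{align}
In particular, $\Theta_\la(\pi,\pi')\in\tB^{low}$ if and only if $(\pi,\pi')\in\bigsqcup_{\mu\in W\la}\B^\mu\times\widehat\B_\mu$.
\end{thm}
\pf We prove \eqref{eq:b2} for fixed $\pi'$ and all $w$, by induction on $\pi$. If $\pi=u_\la$, then $\Theta_\la(\pi,\pi')=(\pi')^t$ by \eqref{eq:Theta-2}, so $b_2=(\overline{\pi'})^{*\vee}$. By (D4), $b_2\in B_w(-\infty)$ if and only if $\pi'\in B_{w^{-1}}(\la)$, that is, $\iota(\pi')\leq w^{-1}\la=w^{-1}\star\tau(u_\la)$.

Assume \eqref{eq:b2} for $\pi$, and let $\tf_i\pi\neq{\bf 0}$. If $\varphi_i(\pi)>1$, then by Lemmas \ref{lem:path} and \ref{lem:local} neither side changes when $\pi$ is replaced by $\tf_i\pi$. If $\varphi_i(\pi)=1$, then the same lemmas show that $w\in\Sigma(\Theta_\la(\tf_i\pi,\pi'))$ if and only if
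\begin{equation*}
\iota(\pi')\leq(s_i\star w)^{-1}\star\tau(\pi)=w^{-1}\star\tau(\tf_i\pi).
\end{equation*}
This completes the induction. Finally, the last factor of $\Theta_\la(\pi',\pi)$ is $b_1^{*\vee}$, so \eqref{eq:b1} follows from \eqref{eq:b2} and (D4).
\qed

\subsection{Non-symmetric Cauchy identity}
In this subsection, $\g$ is of finite or affine type. We use the following Peter-Weyl theorem.

\begin{thm}[\cite{Kas94} in finite type, {\cite[Section 4]{BN}} in affine type]\label{thm:PW}
\mbox{}
\begin{itemize}
\item[(1)] For every $\mu\in P$, \eqref{eq:Theta} defines a map $\Theta_\mu:B(\mu)\times B_0(\mu)\to\tB$ which intertwines both crystal structures.
\item[(2)] The images of these maps cover $\tB$. We have $\Theta_\mu(b,b')=\Theta_{\mu'}(c,c')$ if and only if $(\mu',c,c')=(w\mu,S_w^\sharp b,S_w^\sharp b')$ for some $w\in W$.
\item[(3)] If $\g$ is affine and $\mu$ has level zero, then there is a map $\cl$ from $B_0(\mu)$ to a finite crystal which commutes with all $\te_i,\tf_i$ and preserves all $\varepsilon_i,\varphi_i$.
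\end{itemize}
\end{thm}

In (3), the finite crystal is that of a tensor product of level-zero fundamental modules. The second formula in \eqref{eq:Theta-2} holds for all $b\in B(\mu)$.

For $k\in Wu_\mu$, put
\begin{equation*}
B^k=\{\,b\in B(\mu)\,|\,\Theta_\mu(b,k)\in\tB^{low}\,\},\quad
B_k=\{\,b\in B_0(\mu)\,|\,\Theta_\mu(b,k)\in\tB^{up}\,\}.
\end{equation*}
By \eqref{eq:Theta-2} and \cite[Section 2.8]{Kas05}, these are Demazure crystals. Namely, $B^k$ is the crystal of the $U_q^-(\g)$-module generated by the extremal vector $k$, and $B_k$ is the part in $B_0(\mu)$ of the crystal of the $U_q^+(\g)$-module generated by it. For $k,k'\in Wu_\mu$, we write $k'\leq k$ if $k'\in B_k$, and we define the atom
\begin{equation*}
\widehat B_k=B_k\setminus\bigcup_{k'\leq k,\ k'\neq k}B_{k'}.
\end{equation*}
Let us say that $k\in Wu_\mu$ is a \emph{key} of $b'\in B_0(\mu)$ if
\begin{equation}\label{eq:key}
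\Sigma(\Theta_\mu(b,b'))=\Sigma(\Theta_\mu(b,k))\quad\text{for all $b\in B(\mu)$}.
\end{equation}

\begin{lem}\label{lem:zero}
Let $\g$ be affine and $\mu$ of level zero. Then every $b'\in B_0(\mu)$ is obtained from an element of $Wu_\mu$ by a sequence of operators $\te_i$.
\end{lem}
\pf The argument is in the spirit of \cite[Section 1]{AK}. Let $E$ be the finite set of elements obtained from $\cl(b')$ by sequences of operators $\tf_j$. It meets each $i$-string in a final segment. Hence $\sum_{c\in E}(\varphi_i(c)-\varepsilon_i(c))\leq0$, with equality only if $E\cup\{{\bf 0}\}$ is stable under $\te_i$. The canonical central element is a combination of all the $h_i$ with positive coefficients, and it vanishes on the weights of $B_0(\mu)$. So equality holds for all $i$, and $E=\cl(B_0(\mu))$ by connectedness. Therefore some $k$ obtained from $b'$ by operators $\tf_j$ has $\cl(k)=\cl(u_\mu)$. Such a $k$ is extremal, because $u_\mu$ is.

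Let $\mu'=\wt(k)$. Then $k^t\in B(\mu')$ and $\Theta_\mu(u_\mu,k)=k^t=\Theta_{\mu'}(k^t,u_{\mu'})$. By Theorem \ref{thm:PW}(2), $S_w^\sharp k=u_{w\mu}$ for some $w$, and so $k=S_wu_\mu$.
\qed

\begin{prop}\label{prop:key}
For every $\mu\in P$, each $b'\in B_0(\mu)$ has a unique key. The elements with key $k$ form the atom $\widehat B_k$.
\end{prop}
\pf By Theorem \ref{thm:PW}(2), $S_w^\sharp$ carries keys to keys. So for existence we may assume that $\mu$ is dominant, antidominant or of level zero. If $\mu$ is dominant, then by \eqref{eq:b2} the straight path with direction $\iota(b')$ is a key.

In the other two cases, $b'$ is obtained from an element of $Wu_\mu$ by operators $\te_i$; at level zero this is Lemma \ref{lem:zero}. An element of $Wu_\mu$ is its own key. Suppose that $b'$ has key $k$ and $\te_ib'\neq{\bf 0}$. If $\varepsilon_i(b')>1$, then $k$ is a key of $\te_ib'$ by Lemma \ref{lem:local}(2). If $\varepsilon_i(b')=1$, we apply the second formula of Lemma \ref{lem:local}(2) to both sides of \eqref{eq:key}, and find that $\te_i^{\max}k\in Wu_\mu$ is a key of $\te_ib'$. Hence keys exist.

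The relation $\leq$ is reflexive, since $\Theta_\mu(k,k)=u_{\wt(k)}$. If $k\leq k'$ and $k'\leq k$, then $\Theta_\mu(k,k')$ lies in $\tB^{up}\cap\tB^{low}$ by \eqref{eq:Theta-2}. So it equals $u_{\wt(k')}=\Theta_\mu(k',k')$, and $k=k'$ because $S_w^\sharp$ is injective. Thus $\leq$ is antisymmetric.

Now let $k$ be a key of $b'$. For $k'\in Wu_\mu$, \eqref{eq:Theta-2} and \eqref{eq:key} give
\begin{equation*}
b'\in B_{k'}\ \Longleftrightarrow\ \Theta_\mu(k',b')\in\tB^{low}\ \Longleftrightarrow\ \Theta_\mu(k',k)\in\tB^{low}\ \Longleftrightarrow\ k\leq k'.
\end{equation*}
By antisymmetry, $b'\in\widehat B_k$. Conversely, if $b'\in\widehat B_{k'}$, then $k\leq k'$ and $b'\in B_k$, which forces $k'=k$.
\qed\vskip 2mm

Put $B^-(\mu)=B^{u_\mu}=B(\mu)\cap\tB^{low}$ and $\widehat B(\mu)=\widehat B_{u_\mu}$. If $\mu\in WP_+$, then Theorem \ref{thm:dominant} identifies these sets with $\B^\mu$ and $\widehat\B_\mu$. So we may write $K^\mu$ and $\widehat K_\mu$ for their characters for all $\mu\in P$. We can now state our main theorem.

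\begin{thm}\label{thm:main}
Let $\g$ be of finite or affine type. The maps $\Theta_\mu$ give a bijection
\begin{equation*}
\Theta:\bigsqcup_{\mu\in P}B(\mu)\times\widehat B(\mu)\longrightarrow\tB
\end{equation*}
such that $\Sigma(\Theta(b,b'))=\Sigma(b)$. In particular, it restricts to a bijection
\begin{equation*}
\bigsqcup_{\mu\in P}B^-(\mu)\times\widehat B(\mu)\longrightarrow\tB^{low}.
\end{equation*}
\end{thm}
\pf Any element of $\tB$ has the form $\Theta_\mu(b,b')$. If $S_wu_\mu$ is the key of $b'$, then $S_w^\sharp b'$ has key $u_{w\mu}$. So the element is the image of $(S_w^\sharp b,S_w^\sharp b')\in B(w\mu)\times\widehat B(w\mu)$, and $\Theta$ is surjective.

Suppose that $b'\in\widehat B(\mu)$ and $S_w^\sharp b'\in\widehat B(w\mu)$. By the uniqueness of keys, $S_w^\sharp u_\mu=u_{w\mu}$. Comparing weights gives $w\mu=\mu$, and transposing gives $S_wu_\mu=u_\mu$. By \eqref{eq:Theta-2}, $S_w^\sharp$ is then the identity on $B(\mu)$. So $\Theta$ is injective by Theorem \ref{thm:PW}(2).

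The assertion on $\Sigma$ is \eqref{eq:key} with $k=u_\mu$.
\qed

\begin{cor}
The identity \eqref{eq:general} holds for every $\g$ of finite or affine type.
\end{cor}
\pf Sum $x^{\wt(b)}y^{\wt^\sharp(b)}$ over $b\in\tB^{low}$. The character of $B(\infty)$ is $\prod_{\alpha>0}(1-x^{-\alpha})^{-{\rm mult}\,\alpha}$, which gives the left-hand side. Theorem \ref{thm:main} gives the right-hand side.
\qed

\begin{rem}{\rm
Let $\g$ be untwisted affine and $\mu$ level-zero dominant. Then $B(\mu)$ is the crystal of semi-infinite LS paths \cite{INS}, and $B^k$ consists of the paths whose final direction is at least $k$ in the semi-infinite Bruhat order \cite[Theorem 4.2.1]{NS}. The recursion for keys in the proof of Proposition \ref{prop:key} is that of Lemma \ref{lem:path}(2), so the key is the initial direction. Hence the criterion for $\tB^{low}$ is once more $\iota(\pi')\leq\tau(\pi)$.}
\end{rem}

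\section{Matrix Schubert varieties and non-symmetric Cauchy kernel}
\subsection{Chains and keys}
Let $\g=\gl_n$. Rectangular matrices are included by adding zero rows or columns. For $M=(m_{ij})\in\M$, form a word ${\bf a}(M)$ by reading the columns from left to right, each from bottom to top, and writing $m_{ij}$ copies of $i$ for the entry $(i,j)$. As a tensor product of letters, this word defines operators $\te_i,\tf_i$ on $\M$. Transposition defines $\te_i^\sharp,\tf_i^\sharp$. By \cite{La} (see \cite[Section 3.1]{CK}), there is an isomorphism of bicrystals
\begin{equation*}
\kappa:\M\longrightarrow\bigsqcup_{\la}B(\la)\times B(\la),
\end{equation*}
where $\la$ runs over the partitions with at most $n$ parts. It differs from row-insertion RSK by reversing the columns of $M$ and evacuating the second tableau.

A \emph{chain} of length $r$ in $M$ is a sequence of positions $(i_1,j_1),\ldots,(i_r,j_r)$ of non-zero entries with $i_1<\cdots<i_r$ and $j_1<\cdots<j_r$. For $0\leq p,q\leq n$, let $r_M(p,q)$ be the largest length of a chain in the corner $\{\,(i,j)\,|\,i\leq p,\ j>q\,\}$. For $\alpha\in\Z_+^n$ and $t\geq1$, put
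\begin{equation*}
N_t(\alpha,p)=|\{\,i\leq p\,|\,\alpha_i\geq t\,\}|.
\end{equation*}
For $\alpha,\beta\in W\la$, the tableau criterion \cite[Chapter 2]{BB} says that $\beta\leq\alpha$ if and only if $N_t(\beta,p)\geq N_t(\alpha,p)$ for all $t$ and $p$.

\begin{thm}\label{thm:chain}
Let $\kappa(M)=(\pi,\pi')$, $\alpha=\tau(\pi)$ and $\beta=\iota(\pi')$. Then
\begin{equation}\label{eq:chain}
r_M(p,q)=\max_{t\geq1}\,\{N_t(\alpha,p)-N_t(\beta,q)\}\qquad(0\leq p,q\leq n).
\end{equation}
\end{thm}
\pf Let $R_M(p,q)$ be the right-hand side. We show that $r_M$ and $R_M$ obey the same recursions and have the same initial values.

{\it Step 1.} Let $\rho_M$ be either $r_M$ or $R_M$. We claim that $\rho_{\tf_iM}=\rho_M$ if $\varphi_i(M)>1$, while for $\varphi_i(M)=1$ the two functions agree when $p\neq i$, and
\begin{equation}\label{eq:row}
\rho_{\tf_iM}(i,q)=\max\{\rho_M(i-1,q),\ \rho_M(i+1,q)-1\}.
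\end{equation}
For any $\gamma\in\Z_+^n$, we have $N_t(s_i\star\gamma,p)=N_t(\gamma,p)$ for $p\neq i$, and
\begin{equation}\label{eq:N}
N_t(s_i\star\gamma,i)=\max\{N_t(\gamma,i-1),\ N_t(\gamma,i+1)-1\}.
\end{equation}
So the claim for $R_M$ follows from Lemma \ref{lem:path}(1).

For $r_M$, fix $q$ and write ${\bf a}(M)={\bf a}'{\bf a}''$, where ${\bf a}''$ comes from the columns $j>q$. Chains in these columns correspond to strictly increasing subwords of ${\bf a}''$. Let $c\subset[n]$ be the first column of the tableau of ${\bf a}''$, which is the row-insertion tableau of the reversed word. By Schensted's theorem \cite[Section 3]{Ful}, applied to the letters $\leq p$, we have $r_M(p,q)=|c\cap[p]|$. As a crystal element, a tableau is the tensor product of its columns from right to left. So ${\bf a}(M)$ is identified with some $z\otimes c$, and the column attached to $\tf_iM$ is the last factor of $\tf_i(z\otimes c)$.

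If $\varphi_i(c)=0$, then $c$ does not change. Otherwise $\varphi_i(c)=1$ and $\varepsilon_i(c)=0$, so $\varphi_i(M)=\varphi_i(z)+1$, and $c$ changes exactly when $\varphi_i(M)=1$. In both cases the new column is $c$ if $\varphi_i(M)>1$, and $\tf_i^{\max}c$ if $\varphi_i(M)=1$. The claim now follows from \eqref{eq:N} with $\gamma=\wt(c)$ and $t=1$.

{\it Step 2.} Likewise, we claim that $\rho_{\te_j^\sharp M}=\rho_M$ if $\varepsilon_j^\sharp(M)>1$, while for $\varepsilon_j^\sharp(M)=1$ the two functions agree when $q\neq j$, and
\begin{equation*}
\rho_{\te_j^\sharp M}(p,j)=\max\{\rho_M(p,j+1),\ \rho_M(p,j-1)-1\}.
\end{equation*}
For $R_M$ this follows from Lemma \ref{lem:path}(2), since the smaller of $\beta$ and $s_j\beta$ has
\begin{equation}\label{eq:N-2}
N_t(\,\cdot\,,j)=\min\{N_t(\beta,j+1),\ N_t(\beta,j-1)+1\}.
\end{equation}
For $r_M$, let $M^\dagger$ have $(i,j)$ entry $m_{n+1-j,\,n+1-i}$. Then $r_{M^\dagger}(p,q)=r_M(n-q,n-p)$. The word ${\bf a}(M^\dagger)$ is obtained by reversing ${\bf a}(M^t)$ and replacing each letter $a$ by $n+1-a$. So $\dagger$ turns $\te_j^\sharp$ into $\tf_{n-j}$ and $\tf_j^\sharp$ into $\te_{n-j}$, and the claim is Step 1 for $M^\dagger$.

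{\it Step 3.} Every element of $B(\la)$ is obtained from the highest element by operators $\tf_i$, and from the lowest by operators $\te_j$. So it remains to check \eqref{eq:chain} when $\pi$ is highest and $\pi'$ is lowest.

Put $d_k=\la_k-\la_{k+1}$, with $\la_k=0$ for $k>n$, and let $m_{ij}=d_{n+i-j}$. Since $m_{i+1,1}=0$ and $m_{i+1,j+1}=m_{ij}$, we have $\varepsilon_i(M)=0$ for all $i$. The row sums are the $\la_i$, and $M^\dagger=M$. So this $M$ is the matrix in question, with $\alpha=\la$ and $\beta=(\la_n,\ldots,\la_1)$. With $s=n-q$ and $k=N_t(\la,n)$, we get
\begin{equation*}
N_t(\alpha,p)-N_t(\beta,q)=\min\{p,k\}-\max\{0,k-s\}=\min\{p,s,k,p+s-k\}=:L(k).
\end{equation*}
Hence $R_M(p,q)$ is the maximum of $0$ and the $L(k)$ with $d_k>0$.

If $d_k>0$ and $L(k)>0$, then the diagonal $n+i-j=k$ meets the corner in a chain of length $L(k)$. Conversely, let $(i,j)$ be the first position of a chain of length $r\geq1$ in the corner. Then $1\leq i\leq p-r+1$ and $q<j\leq n-r+1$. So $k=n+i-j$ satisfies $d_k>0$ and $r\leq k\leq p+s-r$. Since also $r\leq p$ and $r\leq s$, we have $L(k)\geq r$. Thus $r_M=R_M$.
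\qed

\begin{rem}{\rm
By Theorem \ref{thm:chain}, $M$ vanishes on the corner $(p,q)$ if and only if $N_t(\alpha,p)\leq N_t(\beta,q)$ for all $t$. Taking all $p=q$ gives \eqref{eq:CK}, and taking any family of corners gives any Ferrers shape. Applying the theorem also to $M^t$, whose image is $(\pi',\pi)$, gives the skew shapes of \cite{Pe}. Comparison with Theorem \ref{thm:dominant} shows that $M$ is lower triangular exactly when $\Theta_\la(\kappa(M))\in\tB^{low}$.}
\end{rem}

\subsection{Matrix Schubert varieties}
Let $w$ be an $n\times n$ partial permutation matrix, and let $\rk_w(p,q)$ be the number of its entries $1$ in the corner $(p,q)$. The matrix Schubert variety $X_w$ consists of the complex matrices whose corners have rank at most $\rk_w$. Put
\begin{equation*}
\M_w=\{\,M\in\M\,|\,r_M(p,q)\leq\rk_w(p,q)\ \text{for all $p,q$}\,\}.
\end{equation*}
By the Gr\"obner basis theorem of Knutson and Miller \cite[Theorem B]{KnM} (see also \cite[Chapter 16]{MS}), with the columns reversed, the monomials with exponent matrices in $\M_w$ form a basis of $\mathbb C[X_w]$. Let ${\rm ch}\,\mathbb C[X_w]$ be its character, where the coordinate $(i,j)$ has weight $x_iy_j$.

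We call $\alpha\in\Z_+^n$ \emph{$w$-admissible} if $N_1(\alpha,p)\leq\rk_w(p,0)$ for all $p$.

\begin{lem}\label{lem:principal}
If $\alpha$ is $w$-admissible, then there is a unique rearrangement $\alpha^w$ of $\alpha$ such that
\begin{equation*}
N_t(\alpha^w,q)=\max_{0\leq p\leq n}\{N_t(\alpha,p)-\rk_w(p,q)\}\quad\text{for all $t$ and $q$}.
\end{equation*}
\end{lem}
\pf Let $g_t(q)$ be the right-hand side. Admissibility gives $g_t(0)=0$, and clearly $g_t(n)=N_t(\alpha,n)$. Let $p_q$ be the row of the $1$ in column $q$ of $w$, or $\infty$ if there is none. Then $\rk_w(p,q-1)-\rk_w(p,q)$ is $1$ for $p\geq p_q$, and $0$ otherwise. So $g_t(q)-g_t(q-1)$ is $1$ if the largest $p$ attaining $g_t(q-1)$ is at least $p_q$, and $0$ otherwise.

This largest $p$ weakly decreases as $t$ grows, because $N_t(\alpha,p)-N_{t+1}(\alpha,p)$ is weakly increasing in $p$. Hence the sets $C_t=\{\,q\,|\,g_t(q)>g_t(q-1)\,\}$ satisfy $C_1\supset C_2\supset\cdots$ and $|C_t|=N_t(\alpha,n)$. The required $\alpha^w$ is given by $\alpha^w_q=|\{\,t\,|\,q\in C_t\,\}|$.
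\qed

\begin{cor}\label{cor:Schubert}
For every partial permutation $w$, $\kappa$ restricts to a bijection
\begin{equation*}
\M_w\longrightarrow\bigsqcup_{\alpha}\widehat\B^{\alpha}\times\B_{\alpha^w},
\end{equation*}
where $\alpha$ runs over the $w$-admissible compositions. Consequently,
\begin{equation*}
{\rm ch}\,\mathbb C[X_w]=\sum_{\alpha}\widehat K^{\alpha}(x)K_{\alpha^w}(y).
\end{equation*}
\end{cor}
\pf By Theorem \ref{thm:chain}, $M\in\M_w$ if and only if $N_t(\beta,q)\geq g_t(q)$ for all $t$ and $q$. For $q=0$, this says that $\alpha$ is $w$-admissible. By Lemma \ref{lem:principal}, the remaining inequalities then say that $\beta\leq\alpha^w$.
\qed\vskip 2mm

When $X_w$ is a coordinate subspace, we recover the Ferrers identity of \cite{FKM} and its bijective form in \cite{Pe}. For an example outside that range, let $n=3$ and let $w$ have its entries $1$ at $(1,3)$, $(2,1)$, $(3,2)$. Then $X_w$ is cut out by one $2\times2$ minor, and the corollary expands $(1-x_1x_2y_2y_3)/\prod_{i,j\in[3]}(1-x_iy_j)$.

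\subsection{Expansion in Demazure characters}
The $K^\alpha$ and the $K_\beta$ are two bases of the polynomial ring. So for a Ferrers shape $Y$ in the south-west corner, there is a unique expansion
\begin{equation*}
\prod_{(i,j)\in Y}\frac1{1-x_iy_j}=\sum_{\alpha,\beta}c^Y_{\alpha\beta}\,K^\alpha(x)K_\beta(y).
\end{equation*}
Khoroshkin and Makedonskyi \cite[Introduction]{KM} identify the non-zero $c^Y_{\alpha\beta}$ with values of the M\"obius function of their poset of $DL$-dense arrays. They conjecture that this function takes only the values $0,\pm1$.

\begin{prop}\label{prop:Mobius}
For each $m\geq1$, there is a block lower triangular shape $Y$ with $n=14m$ for which some $c^Y_{\alpha\beta}$ equals $(-2)^m$. In particular, the conjecture is false.
\end{prop}
\pf Let $J\subset[n-1]$ contain no two consecutive integers, and let $W_J$ be generated by the $s_k$ for $k\in J$. Put
$$Y=\{\,(i,j)\,|\,i\geq j\,\}\cup\{\,(k,k+1)\,|\,k\in J\,\}.$$
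Let $\gamma^-$ (resp. $\gamma^+$) be obtained from $\gamma\in\Z_+^n$ by putting each pair $\gamma_k,\gamma_{k+1}$ with $k\in J$ in decreasing (resp. increasing) order. By Theorem \ref{thm:chain}, $M$ is supported on $Y$ if and only if $N_t(\alpha,p)\leq N_t(\beta,p)$ for all $t$ and all $p\notin J$. By \eqref{eq:N} and \eqref{eq:N-2}, this is equivalent to $\beta^-\leq\alpha$, and also to $\beta\leq\alpha^+$. Hence the kernel equals $\sum_\beta K^{\beta^-}(x)\widehat K_\beta(y)$.

Let $\la$ be a partition with stabilizer $W_J$, and let $v$ be minimal in $W_JvW_J$. The coefficient of $K^{v\la}(x)$ in the kernel is
\begin{equation*}
\sum_{\beta^-=v\la}\widehat K_\beta=\sum_{z\leq v}(-1)^{\ell(v)-\ell(z)}K_{(z\la)^+}.
\end{equation*}
Indeed, $\widehat K_\beta$ occurs in $K_{(z\la)^+}$ exactly when $\beta^-\leq z\la$, that is, when $v'\leq z$, where $v'$ is the shortest element with $v'\la=\beta^-$. By Verma's formula \cite[Section 2.7]{BB}, the signs over $v'\leq z\leq v$ sum to $\delta_{v,v'}$. Therefore, for $u\in W$,
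\begin{equation}\label{eq:coefficient}
c^Y_{v\la,\,(u\la)^+}=\sum_{z\leq v,\ z\in W_JuW_J}(-1)^{\ell(v)-\ell(z)}.
\end{equation}

Now take $n=14$, $J=\{4,7,10\}$, and
\begin{equation*}
u=[1,4,7,2,9,10,6,12,8,3,13,5,11,14].
\end{equation*}
Let $v$ be obtained from $u$ by exchanging the first and last entries. Both are minimal in their double cosets. Put $\sigma_z(p,q)=|\{\,i\leq p\,|\,z(i)\leq q\,\}|$, so that $z\leq v$ if and only if $\sigma_z\geq\sigma_v$. On $[13]\times[13]$ we have $\sigma_v=\sigma_u-1$.

Multiplying $u$ on the right by $s_4,s_7,s_{10}$ lowers $\sigma_u$ by one on the segments
\begin{equation*}
H_4=\{4\}\times[2,8],\quad H_7=\{7\}\times[6,11],\quad H_{10}=\{10\}\times[3,12],
\end{equation*}
respectively. Multiplying on the left does the same on
\begin{equation*}
V_4=[2,11]\times\{4\},\quad V_7=[3,8]\times\{7\},\quad V_{10}=[6,12]\times\{10\}.
\end{equation*}
These six operations move disjoint pairs of entries, so their effects add. Thus $W_JuW_J$ is in bijection with the subsets of the six segments, and $z\leq v$ if and only if the chosen segments are pairwise disjoint. The intersecting pairs form the hexagon $H_4,V_4,H_{10},V_{10},H_7,V_7$, which has $1,6,9,2$ independent sets of sizes $0,1,2,3$. Since $\ell(v)-\ell(u)$ is odd, \eqref{eq:coefficient} equals $-(1-6+9-2)=-2$.

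For the direct sums of $m$ copies of $u$, $v$ and $J$, the sum \eqref{eq:coefficient} factors, and equals $(-2)^m$.
\qed

\end{document}
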